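\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Tensor powers and strongly noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra $A$ over a field $k$ is \emph{strongly right noetherian} if $A \otimes_k C$ is right noetherian for every commutative noetherian $k$-algebra $C$. We show that this property can be established by tensoring $A$ with itself. If all tensor powers of $A$ are right noetherian, then $A$ satisfies generic flatness; if $A$ is also locally finite graded and stably right noetherian, then it is strongly right noetherian. It follows that the conjecture that Artin-Schelter regular algebras are noetherian is equivalent to the conjecture that they are strongly noetherian. It also follows that a graded algebra which specializes to a noetherian PI algebra is strongly noetherian. For an arbitrary right noetherian PI algebra $R$, we prove that $R \otimes_k R$ is right noetherian if and only if $R$ is strongly right noetherian, if and only if $R$ is universally right noetherian, and we describe all such algebras.
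\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $k$. To study $A$-modules in families one has to pass from $A$ to $A \otimes_k C$, where $C$ is a commutative ring of parameters, and the noetherian property can be lost in the process. There are three standard degrees of resistance to this.

\begin{definition}
A $k$-algebra $A$ is \emph{stably}, \emph{strongly}, or \emph{universally right noetherian} if $A \otimes_k S$ is right noetherian whenever the $k$-algebra $S$ is, respectively, a field, a commutative noetherian ring, or a right noetherian ring.
\end{definition}

The strong noetherian property is the one needed in noncommutative projective geometry. Artin, Small, and Zhang showed that it implies generic flatness \cite{ASZ}. Artin and Zhang showed that for connected graded algebras it makes the Hilbert schemes of graded modules projective, and in particular forces the truncated point schemes to stabilize \cite{AZ}. There are noetherian connected graded algebras without the property \cite{Ro1}, and it is an open question whether every noetherian Artin-Schelter (AS) regular algebra has it \cite{Ro3}. It is usually verified one family at a time, by means of filtrations and normal elements; see \cite{ASZ, LPWZ, RZ}.

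The stable property is better understood. A right noetherian locally finite graded algebra is stably right noetherian if $k$ is algebraically closed, by a theorem of de Jong \cite[Theorem 5.1]{ASZ}. The same is true over any field if the algebra is homologically smooth, by a theorem of Rogalski \cite[Theorem 6.3]{Ro2}. Rogalski also determined which polynomial identity (PI) algebras are stably right noetherian \cite[Corollary 5.4]{Ro2}, and he asked whether there are analogous results for the two stronger properties. His PI theorem builds on the following result.

\begin{theorem}\cite[Theorem 11]{Va}
\label{thm:vamos}
A field extension $L$ of $k$ is finitely generated if and only if $L \otimes_k L$ is noetherian.
\end{theorem}

\noindent
So a field needs to be tested only against itself. The theme of this paper is that the same is true in much greater generality. Write $A^{\otimes n}$ for the tensor product over $k$ of $n$ copies of $A$.

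\begin{theorem}[Theorems~\ref{thm:gf} and \ref{thm:graded}]
\label{thm:main}
Let $A$ be a $k$-algebra such that $A^{\otimes n}$ is right noetherian for all $n \geq 1$.
\begin{enumerate}
\item If $C$ is a finitely generated commutative domain over $k$ and $M$ is a finitely generated right $A \otimes_k C$-module, then $M[f^{-1}]$ is flat over $C[f^{-1}]$ for some $0 \neq f \in C$.
\item If $A$ is locally finite $\mb{N}$-graded and stably right noetherian, then $A$ is strongly right noetherian.
\end{enumerate}
\end{theorem}

There is no assumption here on the growth or the homological properties of $A$. The theorem is useful because many classes of algebras are closed under tensor products, so that a proof that all members are noetherian automatically proves more. Our first application identifies two of the basic open problems about regular algebras. The first goes back to Artin and Schelter \cite{AS}.

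\begin{corollary}[Corollary~\ref{cor:AS}]
\label{cor:AS-intro}
If a right noetherian AS regular algebra is not strongly right noetherian, then one of its tensor powers is an AS regular algebra of finite Gelfand-Kirillov dimension which is not right noetherian. Thus all AS regular $k$-algebras are right noetherian if and only if they are all strongly right noetherian.
\end{corollary}

The second application is unconditional. It is a familiar technique to prove that a graded algebra is noetherian by specializing its structure constants, often to a finite field, until it becomes PI; see for instance \cite{TV}. This does not directly give the strong noetherian property, since a commutative noetherian algebra $C$ need not specialize along with $A$. The tensor powers of $A$, however, do.

\begin{theorem}[Theorem~\ref{thm:deform}]
Let $O$ be a commutative local ring with residue field $\kappa$, and let $\mc{A}$ be an $\mb{N}$-graded $O$-algebra whose graded pieces are finitely generated $O$-modules. Suppose that $\mc{A} \otimes_O \kappa$ is right noetherian and PI, or more generally universally right noetherian. Then $\mc{A} \otimes_O K$ is strongly right noetherian over $K$, for every homomorphism from $O$ to a field $K$.
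\end{theorem}

\noindent
For example, every graded deformation over $k[[\hbar]]$ of a commutative noetherian connected graded algebra has a strongly noetherian generic fiber, however singular the commutative algebra may be.

For PI algebras we obtain a complete answer. No grading or finite generation is needed, and two tensor factors are enough. A \emph{flat overring} of a commutative domain $O$ is a ring between $O$ and its field of fractions which is flat over $O$, for instance a localization.

\begin{theorem}[Theorem~\ref{thm:PI}]
\label{thm:PI-intro}
The following are equivalent for a right noetherian PI $k$-algebra $R$.
\begin{enumerate}
\item $R \otimes_k R$ is right noetherian.
\item $R$ is strongly right noetherian.
\item $R$ is universally right noetherian.
\item For each minimal prime $P$ of $R$, the ring $R/P$ has a finite central extension which is a finite module over a central flat overring of a finitely generated $k$-domain.
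\end{enumerate}
\end{theorem}

\noindent
Affine noetherian PI algebras were treated in \cite{ASZ}. When $R$ is a field, Theorem~\ref{thm:PI-intro} is V\'amos's theorem. The commutative case is close to Ferrand's work on monomorphisms of noetherian schemes \cite{Fe}, and parts of it may be known to commutative algebraists.

Section~\ref{sec:prelim} collects some lemmas. The proof of generic flatness is in Section~\ref{sec:method}. That tensor powers of a module detect its flatness is an idea of Auslander \cite{Au}, developed by many authors; see \cite{AI}. What we add is the observation that noetherian tensor powers of the \emph{algebra} allow all of the relevant torsion to be removed by inverting a single element. Section~\ref{sec:PI} treats PI rings, and Section~\ref{sec:graded} treats graded algebras.

We do not settle Rogalski's question whether noetherian graded twisted Calabi-Yau algebras are universally noetherian, nor the question whether they are strongly noetherian. Our results reduce the second question to the special case of the first in which both factors are twisted Calabi-Yau. We also do not know if the tensor square alone suffices in Theorem~\ref{thm:main}(2), or if a strongly noetherian graded algebra must have noetherian tensor powers.

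\section{Central elements, flat overrings, and tensor products}
\label{sec:prelim}

Throughout, $k$ is an arbitrary field, an unadorned $\otimes$ is over $k$, and modules are right modules. An algebra is \emph{affine} if it is finitely generated over $k$. A graded algebra $A = \bigoplus_{m \geq 0} A_m$ is \emph{locally finite} if every $A_m$ is finite dimensional. A ring extension $\Lambda \subseteq \Lambda'$ is a \emph{finite central extension} if $\Lambda'$ is generated as a $\Lambda$-module by finitely many central elements.

We begin with a list of standard facts.

\begin{lemma}
\label{lem:basics}
Let $\Lambda$ be a ring.
\begin{enumerate}
\item If $\Lambda \subseteq \Lambda'$ is a finite central extension, then $\Lambda$ is right noetherian if and only if $\Lambda'$ is.
\item If $\Lambda \subseteq \Lambda'$, where $\Lambda'$ is right noetherian and faithfully flat as a left $\Lambda$-module, then $\Lambda$ is right noetherian.
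\item If $\Lambda$ is $\mb{N}$-graded and its graded right ideals are finitely generated, then $\Lambda$ is right noetherian.
\item Suppose that $\Lambda$ is right noetherian and that $I$ is an ideal generated by central elements. Given finitely generated modules $V \subseteq W$, there is $c$ such that $V \cap WI^m \subseteq VI^{m-c}$ for all $m \geq c$.
\item Let $A$ and $S$ be $k$-algebras with $S$ right noetherian. If $A \otimes (S/P)$ is right noetherian for all minimal primes $P$ of $S$, then so is $A \otimes S$. If $A \otimes S$ is not right noetherian, then there is a prime $P$ such that $A \otimes (S/P)$ is not right noetherian, while $A \otimes (S/I)$ is right noetherian for all ideals $I \supsetneq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a case of the theorem of Formanek and Jategaonkar \cite[10.1.11]{MR}. For (2), extension to $\Lambda'$ preserves proper inclusions of right ideals. For (3), consider leading terms. Part (4) is the Artin-Rees lemma, which holds because the Rees ring of $I$ is a factor of a polynomial ring over $\Lambda$.

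For (5), some product of minimal primes of $S$ is zero. So $S_S$ has a finite filtration whose factors are finitely generated modules over the rings $S/P$, and this gives the first statement. For the second, take an ideal $P$ maximal among those for which $A \otimes (S/P)$ is not right noetherian. It is prime by the first statement.
\end{proof}

Several of our proofs will show that a right ideal is finitely generated up to torsion for some central element. The next lemma says what then remains to be checked.

\begin{lemma}
\label{lem:torsion}
Let $f$ be a central element of a ring $\Lambda$, and let $W$ be a module such that $W/Wf$ is noetherian. Let $\Theta_a = \{ w \in W \mid wf^a = 0 \}$ and $\Theta = \bigcup_a \Theta_a$.
\begin{enumerate}
\item There is $a$ such that $\Theta' = \Theta/\Theta_a$ satisfies $\Theta' f = \Theta'$.
\item If $\Theta' = 0$, then $\Theta$ is noetherian.
\end{enumerate}
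\end{lemma}
\begin{proof}
(1) Choose $a$ so that $\Theta_a$ and $\Theta$ have the same image in $W/Wf$. Any element of $\Theta$ can be written as $\theta + wf$ with $\theta \in \Theta_a$. Then $wf \in \Theta$, and so $w \in \Theta$.

(2) If $\Theta = \Theta_a$, then $\Theta \cap Wf^a = 0$. Thus $\Theta$ embeds in the noetherian module $W/Wf^a$.
\end{proof}

\noindent
Note that every element of $\Theta'$ is killed by a power of $f$, and that a noetherian module with this property on which $f$ acts surjectively is zero. So it is enough to know that $\Theta'$ is noetherian locally, or in each degree.

Flat overrings behave like localizations with respect to tensor products.

\begin{lemma}
\label{lem:overring}
A flat overring $Z$ of an affine commutative domain $O$ is universally right noetherian.
\end{lemma}
\begin{proof}
By flatness, $Z \otimes_O Z$ is torsionfree of rank one, so multiplication $Z \otimes_O Z \to Z$ is an isomorphism. Hence $M \otimes_O Z = M$ for every $Z$-module $M$. Let $S$ be right noetherian, let $N$ be a right ideal of $Z \otimes S$, and put $N' = N \cap (O \otimes S)$. Applying $- \otimes_O Z$ to the injection $(O \otimes S)/N' \to (Z \otimes S)/N$ shows that $N = N'Z$. By the Hilbert basis theorem $N'$ is finitely generated, and thus so is $N$.
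\end{proof}

Finally, we need the Hilbert-Samuel dimension in a slightly noncommutative setting. Let $\Lambda$ be a right noetherian algebra over a field $F$. Let $I$ be an ideal generated by central elements $x_1, \dots, x_s$, with $\dim_F \Lambda/I < \infty$. If $W$ is a finitely generated module, then $\bigoplus_m WI^m/WI^{m+1}$ is a finitely generated graded module over a polynomial ring in $s$ variables over $F$. So $h_W(m) = \dim_F W/WI^m$ agrees with a polynomial for large $m$. We write $\delta(W)$ for its degree, where the zero polynomial has degree $-\infty$.

\begin{lemma}
\label{lem:HS}
Keep the notation of the preceding paragraph.
\begin{enumerate}
\item If $V$ is a submodule or a factor module of $W$, then $\delta(V) \leq \delta(W)$.
\item If a central element $g$ acts injectively on $W$, then $\delta(W/Wg) \leq \delta(W) - 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $V \subseteq W$ we have $h_W(m) = h_{W/V}(m) + \dim_F V/(V \cap WI^m)$. By Lemma~\ref{lem:basics}(4) it follows that $h_W(m) \geq h_{W/V}(m) + h_V(m-c)$ for some $c$. This gives (1). Taking $V = Wg \cong W$ gives $h_{W/Wg}(m) \leq h_W(m) - h_W(m-c)$, which proves (2).
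\end{proof}

\section{Tensor power method}
\label{sec:method}

In this section we prove generic flatness. A module $M$ over $A \otimes C$ is usually far from finitely generated over $C$, so it can fail to be flat at a dense set of points of $\operatorname{Spec} C$. However, two copies of $M$ fail to be flat at the same points, and sufficiently many copies cannot be Tor-independent there. The Tor groups which record this are finitely generated over tensor powers of $A$.

\begin{theorem}
\label{thm:gf}
Let $C$ be an affine commutative domain of dimension $r$. Let $A$ be a $k$-algebra such that $A^{\otimes n}$ is right noetherian for $1 \leq n \leq r+1$. For every finitely generated $A \otimes C$-module $M$, there is $0 \neq f \in C$ such that $M[f^{-1}]$ is flat over $C[f^{-1}]$.
\end{theorem}
\begin{proof}
After inverting an element of $C$, we may assume that $C$ is regular, and hence of global dimension $r$. For $1 \leq n \leq r+1$ let $B_n = A^{\otimes n} \otimes C$, which is right noetherian by the Hilbert basis theorem. Let
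\[
M_n = M \otimes_C M \otimes_C \dots \otimes_C M \qquad (n \text{ factors}).
\]
This is a finitely generated $B_n$-module, where the $i$th copy of $A$ acts on the $i$th factor.

Fix $1 \leq n \leq r$, and choose a resolution $P_\bullet$ of $M_n$ by finitely generated free $B_n$-modules. Its terms are free over $C$, so $\Tor_i^C(M_n, M)$ is the homology of $P_\bullet \otimes_C M$. This is a complex of finitely generated $B_{n+1}$-modules. Thus $\Tor_i^C(M_n, M)$ is finitely generated over $B_{n+1}$. For $i \geq 1$ it is a torsion $C$-module, since it vanishes on tensoring with the fraction field of $C$. As $C$ is central in $B_{n+1}$, it is killed by a nonzero element of $C$. Only the indices $1 \leq i, n \leq r$ are involved, so after inverting one more element we have
\begin{equation}
\label{eq:indep}
\Tor_i^C(M_n, M) = 0 \qquad \text{for all } i \geq 1 \text{ and } 1 \leq n \leq r.
\end{equation}

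We claim that $M$ is now flat over $C$. Suppose instead that it has flat dimension $j \geq 1$. Finitely generated $C$-modules are filtered by modules $C/\mf{p}$ with $\mf{p}$ prime, so $\Tor_j^C(M, C/\mf{p}) \neq 0$ for some prime $\mf{p}$. Let $\kappa$ be the fraction field of $C/\mf{p}$. The functor $\Tor_j^C(M, -)$ is left exact, and therefore $\Tor_j^C(M, \kappa) \neq 0$.

By \eqref{eq:indep}, the tensor product of projective resolutions of $M_n$ and $M$ over $C$ is a projective resolution of $M_{n+1}$. The K\"unneth formula over the field $\kappa$ then gives
\[
\Tor_*^C(M_{n+1}, \kappa) \cong \Tor_*^C(M_n, \kappa) \otimes_\kappa \Tor_*^C(M, \kappa) \qquad \text{for } 1 \leq n \leq r.
\]
By induction, $\Tor^C_{(r+1)j}(M_{r+1}, \kappa) \neq 0$. But $(r+1)j$ exceeds the global dimension of $C$, a contradiction.
\end{proof}

\section{Strongly noetherian PI rings}
\label{sec:PI}

In this section we prove Theorem~\ref{thm:PI-intro}. The algebras are not assumed to be affine or graded. General references for PI rings are \cite[Chapter 13]{MR} and \cite{Row}. We write $R^\circ$ for either $R$ or $R^{\op}$, with the same choice made throughout any one argument.

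Let $R$ be a prime right noetherian PI algebra, and let $K$ be the fraction field of its center. By Posner's theorem, the ring of fractions $Q = Q(R) = RK$ is a central simple $K$-algebra, of dimension $n^2$ say. Let $\tr: Q \to K$ be the reduced trace. Let $C(R)$ be the $k$-subalgebra of $K$ generated by the coefficients of the reduced characteristic polynomials of the elements of $R$. The \emph{trace ring} $R\, C(R)$ shares a nonzero ideal with $R$, and so it is a finite central extension of $R$ \cite[13.9.6, 13.9.11]{MR}. We will need to enlarge it slightly.

\begin{definition}
A \emph{trace extension} of $R$ is a pair $(T, Z)$, where $C(R) \subseteq Z \subseteq K$ is a subalgebra and $T = RZ$ is finitely generated as an $R$-module.
\end{definition}

\noindent
By Lemma~\ref{lem:basics}(1), for any algebra $S$ the ring $R \otimes S$ is right noetherian if and only if $T \otimes S$ is. Similarly, $R \otimes R^\circ$ is right noetherian if and only if $T \otimes T^\circ$ is. The ring $Z$ is not known in advance to be noetherian.

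\begin{lemma}
\label{lem:trace}
Let $(T, Z)$ be a trace extension of the prime right noetherian PI algebra $R$.
\begin{enumerate}
\item The fraction field of $Z$ is $K$. There are a $K$-basis $b_1, \dots, b_{n^2} \in R$ of $Q$ and an element $0 \neq f \in Z$ such that $Tf \subseteq \bigoplus_i Z b_i$.
\item Every finite subset of $T$ lies in a $Z$-subalgebra which is a finite $Z$-module. For each prime $\mf{m}$ of $Z$, the ideal $\mf{m} T_{\mf{m}}$ lies in the Jacobson radical of $T_{\mf{m}}$.
\item Suppose that $R$ is stably right noetherian, or that $R \otimes R^\circ$ is right noetherian. Let $B \neq 0$ be a factor ring of the localization of $T$ at a multiplicative subset of $Z$. If $F$ is a central subfield of $B$ containing the image of $Z$, then $\dim_F B < \infty$ and $F$ is a finitely generated extension of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The trace form on $Q$ is nondegenerate and $R$ spans $Q$. So there is $x \in R$ with $\tr(x) \neq 0$, and any central $z \in R$ equals $\tr(zx)/\tr(x)$. This proves the first statement. Choose any basis $b_i$ in $R$ and put $f = \det(\tr(b_i b_j))$. Since $\tr(T) \subseteq Z$, the inclusion follows from Cramer's rule.

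(2) It is enough to consider the $Z$-algebra generated by finitely many elements of $R$. Monomials in these elements lie in $R$, so they are integral over $Z$ by the Cayley-Hamilton theorem. The algebra is then finite over $Z$ by Shirshov's theorem \cite[Section 4.2]{Row}. Any $x \in \mf{m} T_{\mf{m}}$ thus lies in $\mf{m} T'$ for some finite $Z_{\mf{m}}$-subalgebra $T'$, and so $1 - x$ is a unit.

(3) Let $B'$ be a prime factor ring of $B$, with center $L$. By (2), $B'$ is algebraic over $F$. So $L$ is a field, and $B'$ is finite dimensional over $L$ by Posner's theorem. The hypothesis on $R$ passes to $T$, and then to factor rings and central localizations. Hence one of $B' \otimes L$ and $B' \otimes (B')^\circ$ is right noetherian. Both are free over $L \otimes L$, so $L \otimes L$ is noetherian. By Theorem~\ref{thm:vamos}, $L$ is finitely generated over $k$. It follows that $F$ is too, and that $\dim_F B' < \infty$. The right noetherian ring $B$ has a finite filtration by finitely generated modules over its prime factors, so $\dim_F B < \infty$.
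\end{proof}

We first show that the definition of strongly noetherian is not sensitive to replacing commutative coefficient rings with suitable PI rings. The algebra $A$ in the next result need not be PI.

\begin{proposition}
\label{prop:PIcoeff}
Let $A$ be a strongly right noetherian algebra and let $S$ be a right noetherian PI algebra. Suppose that either
\begin{enumerate}
\item[(a)] $S$ is stably right noetherian, or
\item[(b)] $A$ is locally finite $\mb{N}$-graded.
\end{enumerate}
Then $A \otimes S$ is right noetherian.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basics}(5) we may assume that $S$ is prime, and that $A \otimes (S/I)$ is right noetherian for every nonzero ideal $I$. Let $(T, Z)$ be a trace extension of $S$. It is enough to show that $\Lambda = A \otimes T$ is right noetherian.

Let $f$ be as in Lemma~\ref{lem:trace}(1). Then $T[f^{-1}]$ is free of finite rank over $Z[f^{-1}]$, so the latter ring is noetherian. As $A$ is strongly right noetherian, $\Lambda[f^{-1}]$ is right noetherian. Since $f$ is a ratio of central elements of $S$, we have $Tf \cap S \neq 0$. So $T/Tf$ is a finitely generated module over a proper factor ring of $S$, and thus $\Lambda/\Lambda f$ is right noetherian too.

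Let $N$ be a right ideal of $\Lambda$, which in case (b) we may assume to be graded. Choose a finitely generated right ideal $N' \subseteq N$, graded in case (b), with $N[f^{-1}] = N'[f^{-1}]$. Apply Lemma~\ref{lem:torsion} to $W = \Lambda/N'$. Since $N/N' \subseteq \Theta$, it suffices to prove that $\Theta' = 0$. In case (b) this holds because each graded piece of $\Theta'$ is a noetherian $T$-module. In case (a) it will follow once we show that $A \otimes T_{\mf{m}}$ is right noetherian for every maximal ideal $\mf{m}$ of $Z$, for then each $\Theta'_{\mf{m}}$ is noetherian and hence zero.

By Lemma~\ref{lem:trace}(3), the field $Z/\mf{m}$ is finitely generated over $k$, and $T/\mf{m}T$ is finite dimensional over it. So there is an affine subalgebra $O \subseteq Z$ such that the prime $\mf{p} = \mf{m} \cap O$ has residue field $Z/\mf{m}$ and satisfies $\mf{p}T = \mf{m}T$. The $\mf{p}$-adic completion $\wh{T}$ of $T_{\mf{m}}$ is then a finite module over the complete noetherian local ring $\wh{O_{\mf{p}}}$ \cite[Theorem 8.4]{Ma}. Hence $A \otimes \wh{T}$ is right noetherian.

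By the Artin-Rees lemma, $- \otimes_{T_{\mf{m}}} \wh{T}$ is the completion functor on finitely generated modules, and it is exact. It kills no nonzero finitely generated module, by Lemma~\ref{lem:trace}(2) and Nakayama's lemma. So $\wh{T}$ is faithfully flat over $T_{\mf{m}}$, and therefore $A \otimes \wh{T}$ is faithfully flat over $A \otimes T_{\mf{m}}$. Lemma~\ref{lem:basics}(2) finishes the proof.
\end{proof}

The main step is the next result. We use the noetherian property of the tensor square twice. The first use produces an affine model $O$ for the center, over which all fibers are finite dimensional. The second is a dimension count along the diagonal, which shows that no dimension is lost in completing at any point of this model.

\begin{proposition}
\label{prop:square}
Let $R$ be a prime right noetherian PI algebra such that $R \otimes R^\circ$ is right noetherian. Then there are a trace extension $(T, Z)$ of $R$ and a normal affine domain $O \subseteq Z$ such that $Z_{\mf{m}} = O_{\mf{m} \cap O}$ for all primes $\mf{m}$ of $Z$. In particular, $Z$ is a flat overring of $O$, and $T$ is a finite $Z$-module.
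\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $O$.} Write $C = C(R)$. The ring $RC \otimes (RC)^\circ$ is right noetherian. So the ideal generated by the central elements $z \otimes 1 - 1 \otimes z$, for $z \in C$, is generated by finitely many of them, say those with $z = z_1, \dots, z_s$. By Lemma~\ref{lem:trace}(3) applied to $B = Q$, the field $K$ is finitely generated over $k$. Choose an affine subalgebra of $C$ which contains the $z_i$ and has fraction field $K$, and let $O$ be its integral closure, which is finite over it. Put $Z = OC$ and $T = RZ$. Then $(T, Z)$ is a trace extension.

Let $J$ be the ideal of $T \otimes T^\circ$ generated by the elements $a \otimes 1 - 1 \otimes a$ with $a \in O$. The set of $z \in Z$ with $z \otimes 1 - 1 \otimes z \in J$ is a subalgebra containing $O$ and $C$, so it is all of $Z$.

\emph{Step 2: the fibers.} Fix a prime $\mf{m}$ of $Z$. Let $\mf{p} = \mf{m} \cap O$, let $\kappa$ be the residue field of $O_{\mf{p}}$, and write $T_{\mf{p}} = T \otimes_O O_{\mf{p}}$. The $\kappa$-algebra $B = T_{\mf{p}}/\mf{p}T_{\mf{p}}$ is nonzero, because it maps to the nonzero ring $T_{\mf{m}}/\mf{m}T_{\mf{m}}$. The ideal $J$ maps to zero in $B \otimes_\kappa B^\circ$. Hence $z \otimes 1 = 1 \otimes z$ there for all $z \in Z$, and this forces the image of $z$ in $B$ to lie in $\kappa$. By Lemma~\ref{lem:trace}(3), $\dim_\kappa B < \infty$.

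Lift a transcendence basis of $\kappa$ over $k$ to $O_{\mf{p}}$. It generates a subfield $F \subseteq O_{\mf{p}}$ with $[\kappa : F] < \infty$. By the dimension formula for affine domains,
\[
d := \dim O_{\mf{p}} = \trdeg_F K.
\]
Let $e \geq 0$ be the degree of the polynomial which gives $\dim_F T_{\mf{p}}/\mf{p}^m T_{\mf{p}}$ for large $m$.

\emph{Step 3: we claim that $e \geq d$.} The ring $\Lambda = T_{\mf{p}} \otimes_F T_{\mf{p}}^\circ$ is a factor of a central localization of $T \otimes T^\circ$, so it is right noetherian. Let $I$ be the ideal generated by $\mf{p} \otimes 1$ and $1 \otimes \mf{p}$. Then $\Lambda/I = B \otimes_F B^\circ$ is finite dimensional over $F$, so the function $\delta$ of Lemma~\ref{lem:HS} is defined. Since $I^m$ contains $\mf{p}^m \otimes 1$ and $1 \otimes \mf{p}^m$, we have
\[
\delta(\Lambda) \leq 2e.
\]

Choose a transcendence basis $u_1, \dots, u_d \in O$ for $K$ over $F$. Put $F_i = F(u_1, \dots, u_i)$ and $g_i = u_i \otimes 1 - 1 \otimes u_i \in \Lambda$. Let $W_i$ be the image of $\Lambda$ in $Q \otimes_{F_i} Q^\circ$, so that $W_0 = \Lambda$. For $i < d$, the ring $Q \otimes_{F_i} Q^\circ$ is free over $F_{i+1} \otimes_{F_i} F_{i+1}$. The latter is a localization of a polynomial ring in two variables over $F_i$, and $g_{i+1}$ is a nonzero element of it. So $g_{i+1}$ acts injectively on $W_i$. As $W_{i+1}$ is a factor module of $W_i/W_i g_{i+1}$, Lemma~\ref{lem:HS} gives
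\[
\delta(W_d) \leq \delta(\Lambda) - d \leq 2e - d.
\]

Now let $W$ be the image of $\Lambda$ in $Q \otimes_K Q^\circ$, which is a factor module of $W_d$. The two actions of $O$ on $W$ agree, so $WI^m = W\mf{p}^m$. Regard $W$ as a $T_{\mf{p}}$-module through the first tensor factor. It contains $T_{\mf{p}} \otimes 1 \cong T_{\mf{p}}$. By Lemma~\ref{lem:trace}(1) it is contained in $\bigoplus_i T_{\mf{p}} f^{-1} \otimes b_i$, so it is finitely generated. Lemma~\ref{lem:HS}(1), applied to the ring $T_{\mf{p}}$, shows that $e \leq \delta(W)$. Thus $e \leq 2e - d$, as claimed.

\emph{Step 4: the conclusion.} Let $\wh{O}$ and $\wh{T}$ be the $\mf{p}$-adic completions of $O_{\mf{p}}$ and $T_{\mf{p}}$. Because affine algebras are excellent, $\wh{O}$ is a normal domain of dimension $d$ \cite[Section 32]{Ma}. By Step 2, $\wh{T}$ is a finite $\wh{O}$-module, and its dimension is $e \geq d$. Hence the quotient $H$ of $\wh{T}$ by its $\wh{O}$-torsion submodule is nonzero.

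Let $z \in Z$, and write $z = a/b$ with $a, b \in O$. Then $z$ acts $\wh{O}$-linearly on $\wh{T}$, and it acts on the finite torsionfree module $H$ as multiplication by the fraction $a/b$. So this fraction is integral over $\wh{O}$, and it therefore lies in $\wh{O}$. Now $a \in b\wh{O} \cap O_{\mf{p}} = bO_{\mf{p}}$, that is, $z \in O_{\mf{p}}$. We have shown that $Z \subseteq O_{\mf{p}} \subseteq Z_{\mf{m}}$. The last inclusion is a local homomorphism, so the elements of $Z \setminus \mf{m}$ are units in $O_{\mf{p}}$, and $Z_{\mf{m}} = O_{\mf{p}}$.

Since $\mf{m}$ was arbitrary, $Z$ is flat over $O$. It is noetherian by Lemma~\ref{lem:overring}, and then $T$ is finite over $Z$ by Lemma~\ref{lem:trace}(1).
\end{proof}

\begin{theorem}
\label{thm:PI}
Let $R$ be a right noetherian PI $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $R \otimes R$ is right noetherian.
\item $R$ is strongly right noetherian.
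\item $R$ is universally right noetherian.
\item For each minimal prime $P$ of $R$, there is a finite central extension $T$ of $R/P$ which is a finite module over a central subalgebra $Z$, where $Z$ is a flat overring of an affine domain.
\end{enumerate}
If $R$ is also left noetherian, these hold if and only if $R \otimes R^{\op}$ is right noetherian.
\end{theorem}
\begin{proof}
If $R \otimes R^\circ$ is right noetherian, then so is its factor ring $(R/P) \otimes (R/P)^\circ$, and (4) follows from Proposition~\ref{prop:square}. Assume (4), and let $S$ be right noetherian. For each minimal prime $P$, the ring $Z \otimes S$ is right noetherian by Lemma~\ref{lem:overring}. Hence so are $T \otimes S$ and $(R/P) \otimes S$, by Lemma~\ref{lem:basics}(1). Now Lemma~\ref{lem:basics}(5) gives (3).

Clearly (3) implies (2). It also implies that $R \otimes R^{\op}$ is right noetherian when $R$ is left noetherian. Finally, (2) implies (1) by Proposition~\ref{prop:PIcoeff}(a) with $A = S = R$.
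\end{proof}

Condition (4) involves only the minimal primes, whereas the criterion of \cite[Corollary 5.4]{Ro2} for the stable property has to be checked at every prime. Affine right noetherian PI algebras satisfy (4), because the trace ring of an affine prime PI algebra is finite over an affine central subalgebra \cite[13.9.11]{MR}. In the commutative case the theorem takes the following form.

\begin{corollary}
\label{cor:comm}
Let $R$ be a commutative noetherian domain over $k$. Then $R \otimes R$ is noetherian if and only if the integral closure of $R$ is finite over $R$ and is a flat overring of an affine domain. If $R$ is local and normal, this holds if and only if $R$ is a localization of an affine domain.
\end{corollary}
\begin{proof}
Suppose that $R \otimes R$ is noetherian. In Proposition~\ref{prop:square} we have $C(R) = R$ and $T = Z$. The ring $Z$ is finite and birational over $R$ and its local rings are normal, so it is the integral closure of $R$. If $R$ is local and normal, then $R = Z = O_{\mf{p}}$. The converse statements follow from Theorem~\ref{thm:PI}.
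\end{proof}

\begin{example}
Let $y \in k[[x]]$ be transcendental over $k(x)$, and let $V = k(x, y) \cap k[[x]]$. This is a discrete valuation ring with fraction field $k(x,y)$ and residue field $k$, so it is stably noetherian by \cite[Corollary 5.5]{Ro2}. A localization of an affine domain with these two fields would have dimension $2$. Thus $V \otimes V$ is not noetherian, and $V$ is not strongly noetherian. In the notation of Proposition~\ref{prop:square}, $e = 1$ and $d = 2$.
\end{example}

\section{Graded algebras}
\label{sec:graded}

For a locally finite graded algebra, the torsion problem of Lemma~\ref{lem:torsion} can be solved one degree at a time. Generic flatness is then all that separates the stable property from the strong one.

\begin{theorem}
\label{thm:graded}
Let $A$ be a locally finite $\mb{N}$-graded $k$-algebra which is stably right noetherian. If $A^{\otimes n}$ is right noetherian for all $n \geq 1$, then $A$ is strongly right noetherian. Moreover, $A \otimes S$ is right noetherian for every right noetherian PI algebra $S$.
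\end{theorem}
\begin{proof}
Let $C$ be a commutative noetherian $k$-algebra. By Lemma~\ref{lem:basics}(5), we may assume that $C$ is a domain and that $A \otimes (C/I)$ is right noetherian for all nonzero ideals $I$. Grade $A \otimes C$ by placing $C$ in degree $0$. By Lemma~\ref{lem:basics}(3), it is enough to show that each graded right ideal $N$ is finitely generated.

Let $K$ be the fraction field of $C$. Since $A \otimes K$ is right noetherian, there are homogeneous elements $x_1, \dots, x_s \in N$ which generate $N \otimes_C K$. Let $N'$ be the right ideal of $A \otimes C$ that they generate, and put $W = (A \otimes C)/N'$. Then $N/N'$ is a $C$-torsion submodule of $W$.

The $x_i$ lie in $A \otimes C_0$ for some affine subalgebra $C_0 \subseteq C$. Thus $W = M \otimes_{C_0} C$, where $M = (A \otimes C_0)/\sum_i x_i (A \otimes C_0)$. By Theorem~\ref{thm:gf}, there is $0 \neq f \in C_0$ such that $M[f^{-1}]$ is flat over $C_0[f^{-1}]$. Then $W[f^{-1}]$ is flat over $C[f^{-1}]$, and in particular torsionfree. So every element of $N/N'$ is killed by a power of $f$.

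Now $W/Wf$ is noetherian, being a cyclic module over $A \otimes (C/fC)$, and so Lemma~\ref{lem:torsion} applies. Each graded piece of $\Theta'$ is a noetherian $C$-module, so $\Theta' = 0$. Hence $\Theta$ is noetherian. Its submodule $N/N'$ is finitely generated, and thus so is $N$.

The last statement follows from Proposition~\ref{prop:PIcoeff}(b).
\end{proof}

As recalled in the introduction, the hypothesis that $A$ is stably right noetherian is automatic if $k$ is algebraically closed or if $A$ is homologically smooth. In particular, over an algebraically closed field, every right noetherian locally finite graded algebra which is not strongly right noetherian has a tensor power which is not right noetherian.

A graded algebra $A$ with $A_0 = k$ is \emph{AS regular} if it has finite global dimension and finite Gelfand-Kirillov dimension, and $\bigoplus_i \Ext^i_A(k, A)$ is one dimensional.

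\begin{corollary}
\label{cor:AS}
Let $k$ be any field.
\begin{enumerate}
\item Let $A$ be a right noetherian AS regular $k$-algebra which is not strongly right noetherian. Then for some $n$, the algebra $A^{\otimes n}$ is AS regular but not right noetherian.
\item All AS regular $k$-algebras are right noetherian if and only if they are all strongly right noetherian. The same equivalence holds within the class of algebras generated in degree one, and within the class of Koszul algebras.
\item Suppose that the tensor product of any two right noetherian locally finite graded twisted Calabi-Yau $k$-algebras is right noetherian. Then all such algebras are strongly right noetherian.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The algebra $A$ is stably right noetherian by \cite[Theorem 6.3]{Ro2}. So by Theorem~\ref{thm:graded}, some $A^{\otimes n}$ is not right noetherian. The minimal resolution $P_\bullet$ of $k$ over $A$ is a finite complex of finitely generated free modules, and $P_\bullet^{\otimes n}$ is the minimal resolution of $k$ over $A^{\otimes n}$. The K\"unneth formula now shows that $A^{\otimes n}$ has finite global dimension and satisfies the condition on $\Ext$. Its Hilbert series is the $n$th power of that of $A$, so it has polynomial growth.

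(2) This follows from (1), since generation in degree one and the Koszul property pass to tensor powers.

(3) The K\"unneth formula for finite bimodule resolutions shows in the same way that tensor products of twisted Calabi-Yau algebras are twisted Calabi-Yau. So by induction, all tensor powers of the given algebras are right noetherian. They are homologically smooth by definition, and we apply \cite[Theorem 6.3]{Ro2} and Theorem~\ref{thm:graded}.
\end{proof}

Artin, Tate, and Van den Bergh asked whether the truncated point schemes of a noetherian algebra generated in degree one must stabilize \cite[Question 3.16]{ATV}. By \cite{AZ} they do if the algebra is strongly noetherian. So an AS regular algebra whose point schemes did not stabilize would produce an AS regular algebra which is not noetherian.

We turn finally to deformations. The following lemma is a form of the usual argument for lifting the noetherian property from a special fiber, and it is related to de Jong's theorem.

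\begin{lemma}
\label{lem:lift}
Let $O$ be a commutative local ring with residue field $\kappa$. Let $\mc{A}$ be an $\mb{N}$-graded $O$-algebra with each $\mc{A}_m$ finitely generated over $O$. If $\mc{A} \otimes_O \kappa$ is stably right noetherian over $\kappa$, then $\mc{A} \otimes_O K$ is right noetherian for every homomorphism from $O$ to a field $K$.
\end{lemma}
\begin{proof}
Choose a valuation ring $V$ of $K$ which dominates the image of $O$ \cite[Theorem 10.2]{Ma}, and let $\mf{n}$ be its maximal ideal. Then $V/\mf{n}$ is an extension field of $\kappa$. Let $B$ be the image of $\mc{A} \otimes_O V$ in $\mc{A} \otimes_O K$. The ring $B/\mf{n}B$ is a factor of $(\mc{A} \otimes_O \kappa) \otimes_\kappa V/\mf{n}$, so it is right noetherian.

Let $N$ be a graded right ideal of $\mc{A} \otimes_O K$, and put $N' = N \cap B$. For each $m$, the $V$-module $B_m/N'_m$ is finitely generated and torsionfree, hence free. So $N'_m$ is a direct summand of $B_m$. In particular it is finitely generated over $V$, and $N'/\mf{n}N'$ embeds as a right ideal of $B/\mf{n}B$. Lift a finite set of homogeneous generators of this right ideal to $N'$. By Nakayama's lemma in each degree, the lifts generate $N'$ over $B$. They therefore generate $N = N'K$, and we conclude by Lemma~\ref{lem:basics}(3).
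\end{proof}

\begin{theorem}
\label{thm:deform}
Let $O$, $\kappa$, and $\mc{A}$ be as in Lemma~\ref{lem:lift}, and put $\overline{A} = \mc{A} \otimes_O \kappa$. Suppose that all tensor powers of $\overline{A}$ over $\kappa$ are stably right noetherian. This holds if $\overline{A}$ is universally right noetherian, and in particular if it is right noetherian and PI. Then for every homomorphism from $O$ to a field $K$, the $K$-algebra $A = \mc{A} \otimes_O K$ is strongly right noetherian.
\end{theorem}
\begin{proof}
A right noetherian locally finite graded algebra is affine. So if $\overline{A}$ is right noetherian and PI, it is universally right noetherian by Theorem~\ref{thm:PI} and the remarks after it. If $\overline{A}$ is universally right noetherian, then $\overline{A}^{\otimes n} \otimes_\kappa L$ is right noetherian for every extension field $L$, by induction on $n$.

Now apply Lemma~\ref{lem:lift} to the $n$th tensor power of $\mc{A}$ over $O$, whose special fiber is $\overline{A}^{\otimes n}$, and to an arbitrary extension field of $K$. This shows that every tensor power of $A$ over $K$ is stably right noetherian. The result follows from Theorem~\ref{thm:graded}.
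\end{proof}

The family $\mc{A}$ is not required to be flat, and $O$ need not contain a field. Taking $O = k[[\hbar]]$ gives the statement about deformations of commutative algebras made in the introduction. Taking $O$ to be a local ring of a number field, we see that one noetherian PI reduction modulo a prime is enough to make a graded algebra strongly noetherian in characteristic zero.

\end{document}
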